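\documentclass[11pt]{article}
\usepackage{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\B}{\mathcal{B}}
\newcommand{\pmax}{\overline{\pi}}
\newcommand{\pb}{\overline{p}}
\newcommand{\ab}{\overline{\alpha}}

\title{Less Than One Defeat: Lobbying contests with finitely many interest groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Langtry (2024) finds that a government facing a continuum of interest groups sells concessions until it is sure to win every remaining contest. We prove a sharp version of this result for any finite number of groups. Once no mutually profitable deal is left, the expected total importance of the contests the government loses is less than the importance of one law, and its $m$-th riskiest contest is lost with probability below $1/m$. This holds for arbitrary harms, arbitrary concern for lobbying costs, and every Tullock exponent $r\geq1$. It fails for $r<1$. Within a broad class of contest technologies, we give a necessary and sufficient condition for defeats to vanish as laws become small. The continuum prediction that groups pay their whole stake is less robust. We find the exact range of limiting contributions under bilateral bargaining, and show that public offers restore the prediction.
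\end{abstract}

\newpage
A government that is short of political capital can give way on one policy, take resources from the group that benefits, and use them to fight for another. \citet{langtry2024} models this trade and reaches a striking conclusion: the government never loses. Each law is either sold in advance or defended so heavily that nobody lobbies against it.

That conclusion is derived under several special assumptions. There is a continuum of groups, so one deal has no effect on the marginal value of political capital. Contests are lotteries. The government dislikes a unit of lobbying exactly as much as a unit of its own spending. And laws are either equally harmful, or all harmful enough. The finite game is explored only by simulation. This paper determines how much of the conclusion survives without these assumptions.

To see what is at stake, take ten identical laws and a government with just enough capital to secure one of them. Without deals, it wins each contest with probability $1/\sqrt{10}$ and expects almost seven defeats. Deals help, but they are now lumpy: the last one may cost a whole law and raise more capital than the government can use. So some risk can remain. We show that the government expects fewer than one defeat. The same is true with a thousand laws, and with any endowment.

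The reason is a comparison of two prices. Consider a lottery contest over a law of importance one. Winning with probability $p$ takes $p^2$ units of capital, and the group would pay $2p-p^2$ to avoid that contest. A deal therefore releases up to $2p$ units. So the government can \emph{sell} winning probability at a price of $2$. It can \emph{buy} winning probability in any other contest at a marginal price of $2p'$, where $p'<1$ is its chance there. Selling is profitable until the other contests have too little risk left to absorb the proceeds.

Our main result, Proposition \ref{prop:main}, turns this observation into two bounds. They allow any number of laws, any harms, any weights on lobbying, and any Tullock exponent $r\geq1$. Proposition \ref{prop:sharp} shows that their constants are best possible. Proposition \ref{prop:tech} then identifies exactly which technologies, in a class containing all Tullock contests, make the government pick its battles. The lottery contest lies on the boundary. The result fails if the exponent is lowered, or if the contest is tilted toward interest groups, by any amount.

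We also revisit who pays and how much. Here the finite game differs from the continuum, even in the limit. With common harmfulness $\alpha>2$, limiting contributions can lie anywhere between a fraction $(\alpha-1)/(\alpha+1)$ of a group's stake and the whole of it, depending on bargaining power. A bargaining equilibrium may also fail to exist. If the government instead makes public offers, an equilibrium always exists, and the continuum predictions hold up to an error proportional to the largest law. \\

\noindent\textbf{Related Literature.}
The closest work is \citet{langtry2024}. The model, the idea of financing contests by conceding others, and the continuum results (his Propositions 2 and 3) are due to him.\footnote{Numbering refers to the arXiv version, 2207.00800.} His paper links the sale of protection in \citet{grossman1994} to conflict on several fronts, as in \citet{franke2015}. We know of no earlier bound on defeats in the finite version of his game.

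In the conflict literature, the single contest with a first mover, including the possibility of pre-emption, is studied by \citet{perez1992}, \citet{leininger1993} and \citet{linster1993}. Our second stage uses this standard analysis. \citet{kovenock2012} and \citet{shah2023} study transfers of budgets and battlefields before Blotto games, but those transfers run between allies. The idea that one small reserve can discipline many opponents, which we use for Proposition \ref{prop:offers}, appears in a different setting in \citet{konrad2023}.

Our solution concepts are also borrowed. The requirement that no profitable deal is left unsigned is one half of pairwise stability \citep{jackson1996}, and the public offer game is that of \citet{segal1999}. One step in the proof of Proposition \ref{prop:tech} is a rounding argument of the Shapley--Folkman type \citep{starr1969}.

\section{Model}\label{sec:model}
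A government holds $K^G>0$ units of political capital. The set of laws is $I=\{1,\dots,n\}$, and group $i$ is the only interest group with a stake in law $i$.

\paragraph{Stage 1: Bargaining.} A set $\B$ of groups do deals. Each $i\in\B$ pays a contribution $B_i>0$ and gets its way on law $i$. The government is left with the laws $S=I\setminus\B$ and with capital $K^T=K^G+\sum_{i\in\B}B_i$.

\paragraph{Stage 2: Contests.} The government commits $K_i\geq0$ to each $i\in S$, with $\sum_iK_i\leq K^T$. Having seen this, each group $i\in S$ chooses its lobbying $L_i\geq0$. A law is \emph{contested} if $i\in S$ and $K_i>0$. We write $C$ for the set of contested laws.

\paragraph{Outcome of laws.} The government wins a contested law with probability
\begin{align*}
p_i=\frac{K_i^r}{K_i^r+L_i^r},
\end{align*}
where $r>0$ \citep{tullock1980}. For every other law $p_i=0$.\footnote{Langtry sets $p_i=1/2$ when $K_i=L_i=0$. Our convention gives the group a best response to $K_i=0$.} A \emph{defeat} is the loss of a contested law. A group that is indifferent about lobbying does not lobby.

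\paragraph{Preferences.} Law $i$ has \emph{importance} $\pi_i>0$ and \emph{harmfulness} $\alpha_i>0$. The government puts weight $\gamma_i\geq0$ on group $i$'s lobbying. Payoffs are
\begin{align*}
u_i&=(1-p_i)\pi_i-L_i-B_i,\\
u_G&=-\sum_i\alpha_i\pi_i(1-p_i)+\Big(K^T-\sum_iK_i\Big)-\sum_i\gamma_iL_i ,
\end{align*}
with $B_i=0$ on $S$ and $K_i=L_i=0$ on $\B$. We write $\pi(A)=\sum_{i\in A}\pi_i$, $\Pi=\pi(I)$ and $\pmax=\max_i\pi_i$. The \emph{benchmark} is the case $r=1$, $\gamma_i=1$ and $\alpha_i>1$ for all $i$. It is Langtry's model with sums in place of integrals.

\paragraph{Solving the game.} An \emph{outcome} is a set of deals together with a pure subgame perfect equilibrium of the second stage that follows. It is \emph{settled} if there is no group $j\in S$ and contribution $B>0$ such that both $j$ and the government strictly gain from adding that deal.

In the benchmark, the second stage has a unique solution, and we also consider two specific procedures.

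A \emph{bargaining equilibrium} follows Langtry's rule. Holding the other deals fixed, let $b_i^{max}$ be the most that group $i$ would pay for a deal and $b_i^{min}$ the least that the government would accept. Then $i\in\B$ if and only if $b_i^{min}\leq b_i^{max}$, in which case $B_i=f(b_i^{min},b_i^{max})\in[b_i^{min},b_i^{max}]$ for a given bargaining function $f$.

In an \emph{offer equilibrium}, the government announces take-it-or-leave-it offers in public, groups respond simultaneously, and they coordinate on the equilibrium the government prefers. That is, the deals maximise $u_G$ subject to $B_i\leq b_i^{max}$ for all $i\in\B$.

\subsection{Discussion}
Our main result uses only that the outcome is settled. It does not matter how the existing deals were reached or priced. Every bargaining equilibrium is settled by definition, and we will show that every offer equilibrium is too. Settled outcomes always exist: start with no deals, and add mutually profitable ones until none is left. This takes at most $n$ steps.

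A law on which the government spends nothing has been conceded for free, so we do not count it as a contest. This never happens in the benchmark, where $C=S$.

\section{Results}\label{sec:results}
\subsection{Second stage}
It is easiest to let the government choose winning probabilities directly. Let $\pb=\min\{1,1/r\}$. For $p\in[0,\pb)$, define
\begin{align}\label{eq:kb}
k(p)=r\,p^{1+1/r}(1-p)^{1-1/r},\qquad b(p)=p+rp(1-p).
\end{align}
Let $\kappa=\lim_{p\uparrow\pb}k(p)$, which is infinite when $r<1$. For $p\in[\pb,1]$, set $k(p)=\kappa$ and $b(p)=1$.

\begin{lem}\label{lem:second}
If $K_i=\pi_ik(p)$ with $p<\pb$, then group $i$ chooses $L_i=\pi_i(b(p)-p)$ and $p_i=p$. If $K_i\geq\pi_i\kappa$, then $L_i=0$ and $p_i=1$.
\end{lem}

So $\pi_ik(p)$ is the capital needed to win with probability $p$, and $\pi_ib(p)=\pi_ip+L_i$ is what the group would pay to avoid the contest. The government's gross gain from the contest is $\pi_ig_i(p)$, where
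\begin{align*}
g_i(p)=(\alpha_i+\gamma_i)p-\gamma_ib(p).
\end{align*}
The function $b$ is concave, so $g_i$ is convex, with $g_i(0)=0$. Dropping the constant $-\sum_{i\in I}\alpha_i\pi_i$, the government's payoff with laws $S$ and capital $K$ is\footnote{When $r>1$, probabilities in $[\pb,1)$ cannot actually be induced. Allowing them changes nothing, as $p=1$ costs the same and gains strictly more.}
\begin{align}\label{eq:W}
W(S,K)=K+\max\Big\{\sum_{i\in S}\pi_i\big[g_i(p_i)-k(p_i)\big]\ :\ p\in[0,1]^S,\ \sum_{i\in S}\pi_ik(p_i)\leq K\Big\}.
\end{align}

In the benchmark, $k(p)=p^2$, $b(p)=2p-p^2$ and $g_i(p)-k(p)=a_ip$, where $a_i=\alpha_i-1$. The unique solution is
\begin{align}\label{eq:bench}
p_i=\min\{1,a_it\},
\end{align}
where $t\in(0,\infty]$ is the largest value that respects the budget. With common harmfulness $\alpha=a+1$ and $P=\pi(S)$, this gives $p_i=\min\{1,\sqrt{K/P}\}$ and
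\begin{align}\label{eq:common}
W(S,K)=K+a\min\{P,\sqrt{PK}\}.
\end{align}

\subsection{First stage}
A deal with group $j$ frees the capital committed to law $j$ and brings in a contribution. When the other contests carry enough risk, these resources buy back everything that the government gave up, with some capital to spare. A settled outcome can therefore contain very little risk.

\begin{prop}\label{prop:main}
Let $r\geq1$. For any $n$, $K^G$ and $(\pi_i,\alpha_i,\gamma_i)_{i\in I}$, every settled outcome has the following properties.

(1) Total lobbying and the expected importance of defeats are less than the importance of the largest law:
\begin{align*}
\sum_iL_i\ \leq\ \sum_{i\in C}\pi_i(1-p_i)\ <\ \pmax .
\end{align*}

(2) For every integer $m\geq1$, fewer than $m$ contested laws have $1-p_i\geq1/m$.
\end{prop}

If each law has importance of order $1/n$, part (1) says that lobbying and expected losses are of order at most $1/n$. This yields the continuum conclusion in the limit, with a rate that does not depend on harms, weights, the endowment or the bargaining procedure. Part (2) says that the $m$-th riskiest contest is lost with probability below $1/m$. It makes no reference to importance, so it remains informative when one law dwarfs the rest. It also lets us count defeats.

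\begin{cor}\label{cor:count}
Let $r\geq1$, and let $d=\sum_{i\in C}(1-p_i)$ be the expected number of defeats in a settled outcome.

(1) In all cases, $d<1+\frac12+\dots+\frac1n$. If laws are equally important, $d<1$.

(2) In the benchmark with common harmfulness $\alpha>2$ and any importances, $d<1$ and $d\leq\alpha-2$.

(3) If $r>1$, fewer than $r/(r-1)$ contested laws have $p_i<1$.
\end{cor}

Part (2) is the setting of Langtry's main result. Part (3) shows that more decisive contests restore exact certainty on all but a bounded number of laws. When $r\geq2$, at most one contest is in any doubt.

These bounds are tight even in the benchmark, and even for the narrower class of bargaining equilibria.

\begin{prop}\label{prop:sharp}
For every bargaining function, there are benchmark games with bargaining equilibria of each of the following kinds.

(1) For any $m\geq1$ and $q\in(0,1/m)$: there are $m$ identical laws, and each is contested and lost with probability $q$.

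(2) For any $\alpha>2$ and $q\in(0,\min\{1,\alpha-2\})$: harmfulness is $\alpha$ and $d=q$.

(3) For infinitely many $n$: $d\geq\frac1{20}\log_2(n/2)$.
\end{prop}

So neither constant in Proposition \ref{prop:main} can be lowered, and $\min\{1,\alpha-2\}$ is the exact worst case with common harmfulness. When laws differ in both importance and harmfulness, the worst case has order $\log n$.

\subsection{Contributions}\label{sec:contributions}
We now turn to the price and number of deals, and work in the benchmark. For common $\alpha>2$ and $K^G<\Pi$, Langtry's Proposition 2 states that $B_i=\pi_i$ on $\B$ and $\pi(\B)=(\Pi-K^G)/2$, whatever the bargaining function. Large finite games allow more than this.

\begin{prop}\label{prop:bargain}
Consider the benchmark with common harmfulness $\alpha$, and let $\beta=(\alpha-1)/(\alpha+1)$.

(1) In a bargaining equilibrium, $\B=I$ if $\alpha\leq2$, and $\B=\emptyset$ if $\alpha>2$ and $K^G\geq\Pi$.

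(2) If $\alpha>2$ and $K^G<\Pi$, every bargaining equilibrium has $|K^T-\pi(S)|<2\pmax$ and
\begin{align*}
\beta\,\frac{K^G}{K^G+4\pmax}\ \leq\ \frac{B_i}{\pi_i}\ \leq\ 1\qquad\text{for all }i\in\B .
\end{align*}

(3) Fix $\alpha>2$ and $\tau,\rho\in(0,1)$. Let $f=(1-\tau)b^{min}+\tau b^{max}$ and $\theta=(1-\tau)\beta+\tau$. There are games with $n\to\infty$ identical laws and $K^G/\Pi\to\rho$ that have bargaining equilibria in which $B_i/\pi_i\to\theta$ on $\B$ and $\pi(\B)/\Pi\to(1-\rho)/(1+\theta)$.
\end{prop}

The government still raises just about enough capital to secure the remaining laws. But the limiting price ranges over $[\beta,1]$. The importance of conceded laws correspondingly ranges from $\frac12(\Pi-K^G)$ to $\frac{\alpha+1}{2\alpha}(\Pi-K^G)$.

The cause is the kink in \eqref{eq:common} at $K=P$. There, an extra unit of capital is worth $1$ to the government, while a lost unit costs $(\alpha+1)/2$ at the margin. The government can thus refuse a new deal at the full price and still be willing to keep an existing one at a discount.\footnote{The proof of Lemma 2(B) in \citet{langtry2024} values a unit of contribution at the multiplier $\mu$ on the budget constraint. Since capital also enters $u_G$ directly, its value is $1+\mu$. At $\mu=(\alpha-1)/2$, the ratio $\mu/(1+\mu)$ is exactly $\beta$.}

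There is a second difference. One deal changes the price of the others, and this can undo the reason for signing it.

\begin{rem}\label{rem:none}
The benchmark game with $n=2$, $\pi_1=\pi_2=1$, $\alpha=5/2$ and $K^G=1/200$ has no bargaining equilibrium, for any bargaining function.
\end{rem}

Public offers remove both problems. The government can sell a little more than it needs and hold the surplus in reserve. Any one group that refused would then be sure to lose, so the same reserve supports the full price in every deal. To state the result for arbitrary harms, define the cut-off
\begin{align*}
\ab=\min\Big\{v\geq2\ :\ \sum_{i:\,\alpha_i>v}\pi_i\leq\tfrac12(K^G+\Pi)\Big\}.
\end{align*}

\begin{prop}\label{prop:offers}
In the benchmark, an offer equilibrium exists, and every offer equilibrium is settled. If $K^G+\Pi\geq2\pmax$, every offer equilibrium satisfies
\begin{align}\label{eq:offers}
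\sum_{i\in\B}(\pi_i-B_i)+\sum_{i\in I}\pi_i\,|\alpha_i-\ab|\,\big|p_i-\mathbf 1\{\alpha_i>\ab\}\big|\ \leq\ 2\pmax\max_i(\alpha_i-2)^+ .
\end{align}
If, in addition, harmfulness is a common $\alpha>2$ and $K^G<\Pi$, then
\begin{align*}
\sum_{i\in\B}(\pi_i-B_i)\leq4\pmax\qquad\text{and}\qquad\Big|\pi(\B)-\tfrac12(\Pi-K^G)\Big|\leq2\pmax .
\end{align*}
\end{prop}

The first sum in \eqref{eq:offers} is the total discount given to all groups. The second measures departures from the rule of winning laws above the cut-off and conceding laws below it. The bound does not grow with $n$. This gives finite versions of Langtry's Propositions 2 and 3, and does not need the latter's assumptions that harms exceed two and have an atomless distribution.

\subsection{Extension: General Contest Technologies}
To see what drives Proposition \ref{prop:main}, we now take the reduced form as the primitive. A \emph{technology} is a pair of functions $(k,b)$ on $[0,1]$ and a threshold $\pb\in(0,1]$ such that:

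(i) $k$ is continuous with values in $[0,\infty]$, finite on $[0,1)$, and has $k(0)=0$;

(ii) $k$ is continuously differentiable and strictly increasing on $[0,\pb)$, and constant on $[\pb,1]$;

(iii) $b$ is continuous, concave and non-decreasing, with $b(0)=0$ and $b=1$ on $[\pb,1]$.

\noindent The government solves \eqref{eq:W}, and group $i$ would pay up to $\pi_ib(p_i)$ for a deal. We do not assume that $k$ is convex. Every Tullock exponent gives a technology.

We say that the government \emph{picks its battles} under a technology if, for each $\varepsilon>0$, there is a constant $M_\varepsilon$ such that every settled outcome of every finite game satisfies
\begin{align*}
\sum_{i\in C}\pi_i(1-p_i)\leq\varepsilon\Pi+M_\varepsilon\pmax .
\end{align*}
In other words, defeats become a negligible share of the agenda as $\pmax/\Pi\to0$.

\begin{prop}\label{prop:tech}
The government picks its battles if and only if, for every $v>0$ and every $p\in(0,1)$ that maximises $vp-k(p)$ over $[0,1]$,
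\begin{align}\label{eq:star}
vp-k(p)<b(p).
\end{align}
If this condition fails, there is a $q>0$ such that, for every $n$, some game with $n$ identical laws has a settled outcome in which every law is contested and lost with probability $q$.
\end{prop}

The condition concerns a single contest with no budget constraint. A first mover who values the prize at $v$ earns $vp-k(p)$, and a follower who values it at $1$ earns $1-b(p)$. So \eqref{eq:star} says that whenever both are active, their payoffs add up to less than the follower's valuation.

\begin{cor}\label{cor:boundary}
With Tullock exponent $r$, the government picks its battles if and only if $r\geq1$. With the biased lottery $p_i=K_i/(K_i+cL_i)$, $c>0$, it does so if and only if $c\leq1$. Both statements remain true if attention is restricted to games with $\gamma_i=1$ for all $i$.
\end{cor}

When $r<1$, certain victory is impossible, so some failure is to be expected. The biased lottery is more telling. There, the government could secure any law by spending $c\pi_i$. Yet for $c>1$ it may refuse every deal and accept a fixed chance of defeat on every law.

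\subsection{Key Predictions}
Three predictions follow. First, with $r\geq1$, expected defeats grow at most logarithmically in the number of laws, however weak the government is. Second, bargaining power shows up in the number of concessions. A government with little of it sells more laws at lower prices, while the bounds on its defeats stay the same. Third, within the model, a persistently high rate of defeat must come from the contest technology or from obstacles to doing deals. A shortage of political capital cannot explain it alone.

\section{Conclusion}
A government that can sell concessions loses very little of what it chooses to fight for. This does not depend on a continuum of groups, on a particular distribution of harms, or on the government caring about lobbying costs. For Tullock contests with $r\geq1$, indivisibility leaves it with expected losses of less than one law. The result does depend on the contest technology, and \eqref{eq:star} is the exact requirement in the class we study.

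Some questions remain. Our results on contributions, and on the existence of offer equilibria, cover only the benchmark. And we determine the order of the worst-case number of defeats, $\log n$, but not its leading constant.

\begin{thebibliography}{99}
\bibitem[Franke and \"Ozt\"urk(2015)]{franke2015} J.~Franke and T.~\"Ozt\"urk. Conflict networks. \emph{Journal of Public Economics}, 126:104--113, 2015.
\bibitem[Grossman and Helpman(1994)]{grossman1994} G.~M. Grossman and E.~Helpman. Protection for sale. \emph{American Economic Review}, 84(4):833--850, 1994.
\bibitem[Jackson and Wolinsky(1996)]{jackson1996} M.~O. Jackson and A.~Wolinsky. A strategic model of social and economic networks. \emph{Journal of Economic Theory}, 71(1):44--74, 1996.
\bibitem[Konrad and Morath(2023)]{konrad2023} K.~A. Konrad and F.~Morath. How to preempt attacks in multi-front conflict with limited resources. \emph{European Journal of Operational Research}, 2023.
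\bibitem[Kovenock and Roberson(2012)]{kovenock2012} D.~Kovenock and B.~Roberson. Coalitional Colonel Blotto games with application to the economics of alliances. \emph{Journal of Public Economic Theory}, 14(4):653--676, 2012.
\bibitem[Langtry(2024)]{langtry2024} A.~Langtry. Inside the West Wing: Lobbying as a contest. \emph{Journal of Public Economics}, article 105068, 2024. arXiv:2207.00800.
\bibitem[Leininger(1993)]{leininger1993} W.~Leininger. More efficient rent-seeking: A M\"unchhausen solution. \emph{Public Choice}, 75:43--62, 1993.
\bibitem[Linster(1993)]{linster1993} B.~G. Linster. Stackelberg rent-seeking. \emph{Public Choice}, 77:307--321, 1993.
\bibitem[P\'erez-Castrillo and Verdier(1992)]{perez1992} J.~D. P\'erez-Castrillo and T.~Verdier. A general analysis of rent-seeking games. \emph{Public Choice}, 73:335--350, 1992.
\bibitem[Segal(1999)]{segal1999} I.~Segal. Contracting with externalities. \emph{Quarterly Journal of Economics}, 114(2):337--388, 1999.
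\bibitem[Shah and Marden(2023)]{shah2023} V.~Shah and J.~R. Marden. Battlefield transfers in coalitional Blotto games. arXiv:2304.02068, 2023.
\bibitem[Starr(1969)]{starr1969} R.~M. Starr. Quasi-equilibria in markets with non-convex preferences. \emph{Econometrica}, 37(1):25--38, 1969.
\bibitem[Tullock(1980)]{tullock1980} G.~Tullock. Efficient rent seeking. In J.~M. Buchanan, R.~D. Tollison and G.~Tullock, editors, \emph{Toward a Theory of the Rent-Seeking Society}, pages 97--112. Texas A\&M University Press, 1980.
\end{thebibliography}

\appendix
\section{Proofs of Main Results}

\subsection*{Lemma \ref{lem:second}}
The case $K_i=0$ is immediate. Let $x=K_i/\pi_i>0$. Choosing $L_i$ amounts to choosing $p\in(0,1]$, with $L_i=K_i((1-p)/p)^{1/r}$. So the group minimises
\begin{align*}
\phi(p)=p+x\Big(\frac{1-p}{p}\Big)^{1/r}.
\end{align*}
Let $k_0$ be the formula for $k$ in \eqref{eq:kb}, taken on all of $(0,1)$. Then
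\begin{align*}
\phi'(p)=1-\frac{x}{k_0(p)},\qquad k_0'(p)=\Big(\frac p{1-p}\Big)^{1/r}(r+1-2rp).
\end{align*}
Where $k_0(p)=x$, we have $L_i=\pi_irp(1-p)$ and $\phi(p)=1-(1-p)(1-rp)$.

If $r\leq1$, then $k_0$ increases from $0$ to $\kappa$. The minimiser is the root of $k_0(p)=x$ when $x<\kappa$, and is $p=1$ otherwise.

If $r>1$, then $k_0$ increases from $0$ up to $p=(r+1)/(2r)>1/r$ and then decreases. The only possible minimisers are the smaller root of $k_0(p)=x$ and $p=1$. As $\phi(1)=1$, the root is strictly better exactly when it is below $1/r$, which means $x<\kappa$. \qed

\subsection*{Proposition \ref{prop:main}}
We begin with two lemmas that hold for every technology. For $p>0$, define the selling price
\begin{align*}
s(p)=\frac{k(p)+b(p)}{p}.
\end{align*}

\begin{lem}\label{lem:swap}
Take an outcome, a law $j\in C$, a set $A\subseteq C\setminus\{j\}$ and numbers $y_i\in[p_i,1]$ for $i\in A$. The outcome is not settled if
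\begin{align*}
\sum_{i\in A}\pi_i\big[g_i(y_i)-g_i(p_i)\big]\geq\pi_jg_j(p_j)
\quad\text{and}\quad
\sum_{i\in A}\pi_i\big[k(y_i)-k(p_i)\big]<\pi_jp_js(p_j).
\end{align*}
\end{lem}
\begin{proof}
Let $j$ pay slightly less than $\pi_jb(p_j)$, so that it strictly gains. Let the government move each $i\in A$ to $y_i$ and leave its other contests alone. By the second inequality, unspent capital strictly rises, and in particular the plan is feasible. By the first, total gross gains do not fall. So the government strictly gains.
\end{proof}

\begin{lem}\label{lem:room}
Take a settled outcome, a non-empty $A\subseteq C$, ceilings $\overline y_i\in[p_i,1]$ and a number $\sigma$. Suppose that for every $i\in A$,
\begin{align*}
s(p_i)\geq\sigma\qquad\text{and}\qquad k(y)-k(p_i)<\sigma(y-p_i)\ \text{ for all }y\in(p_i,\overline y_i].
\end{align*}
If $j$ minimises $g_i(p_i)/p_i$ over $A$, then $\sum_{i\in A\setminus\{j\}}\pi_i(\overline y_i-p_i)<\pi_jp_j$.
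\end{lem}
\begin{proof}
Otherwise we can choose $y_i\in[p_i,\overline y_i]$ with $\sum_{i\in A\setminus\{j\}}\pi_i(y_i-p_i)=\pi_jp_j>0$. Since $g_i$ is convex and $g_i(0)=0$,
\begin{align*}
g_i(y_i)-g_i(p_i)\geq\frac{g_i(p_i)}{p_i}(y_i-p_i)\geq\frac{g_j(p_j)}{p_j}(y_i-p_i).
\end{align*}
So these moves gain at least $\pi_jg_j(p_j)$. They cost strictly less than $\sigma\pi_jp_j\leq\pi_jp_js(p_j)$. This contradicts Lemma \ref{lem:swap}.
\end{proof}

\noindent\textbf{Step 1.} \emph{Prices when $r\geq1$.} Let $h(p)=p^{1/r}(1-p)^{1-1/r}$, a weighted geometric mean of $p$ and $1-p$ (with $h(p)=p$ if $r=1$). On $[0,\pb]$ it is concave, strictly increasing and at most $\max\{p,1-p\}$. Also $k(p)=rph(p)$ there, so $\kappa=h(\pb)\leq1$. For $p\in(0,\pb)$,
\begin{align}\label{eq:prices}
s(p)=1+r(1-p)+rh(p),\qquad k'(p)=h(p)\Big(2r-\frac{r-1}{1-p}\Big).
\end{align}
The bracket in \eqref{eq:prices} is non-increasing and lies in $[r,r+1]$. We draw three conclusions.

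(a) \emph{On $(0,\pb)$, $k'(p)<1+r\kappa\leq s(p)$.} First, $k'(p)\leq(r+1)h(p)<(r+1)\kappa\leq1+r\kappa$. Second, $s$ is concave, with limits $1+r$ at $0$ and $r+r\kappa$ at $\pb$. Both are at least $1+r\kappa$.

(b) \emph{If $p\in(0,\pb)$, $e\geq0$ and $p(1+e)\leq1$, then}
\begin{align*}
k(p(1+e))-k(p)\leq pk'(p)\,\big(e+e^2/2\big).
\end{align*}
Indeed, $h(t)/t$ is non-increasing, so $k'(t)/t$ is non-increasing on $(0,\pb)$. It is zero above $\pb$. Now integrate $k'(t)\leq tk'(p)/p$ from $p$ to $p(1+e)$.

(c) \emph{On $(0,\pb)$, $s(p)/k'(p)\geq1/p$ if $p\geq1/2$, and $s(p)/k'(p)>3/2$ if $p<1/2$.} To see this, note that
\begin{align*}
\frac{s(p)}{k'(p)}\geq\frac1{r+1}\Big(r+\frac{1+r(1-p)}{h(p)}\Big).
\end{align*}
If $p\geq1/2$, then $h(p)\leq p$ and the right side is at least $1/p$. If $p<1/2$, then $h(p)\leq1-p$ and the right side exceeds $(2r+1)/(r+1)\geq3/2$.

\medskip\noindent\textbf{Step 2.} \emph{Part (1).} Let $A=\{i\in C:p_i<1\}$. If $A$ is empty, there is no lobbying and nothing to prove. Otherwise $p_i\in(0,\pb)$ on $A$. By (a), and because $k$ is constant above $\pb$, Lemma \ref{lem:room} applies with $\sigma=1+r\kappa$ and $\overline y_i=1$. Hence, for the law $j$ in that lemma,
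\begin{align}\label{eq:room}
\sum_{i\in A\setminus\{j\}}\pi_i(1-p_i)<\pi_jp_j .
\end{align}
Adding $\pi_j(1-p_j)$ gives $\sum_{i\in C}\pi_i(1-p_i)<\pi_j\leq\pmax$. Only groups in $A$ lobby, and for them $L_i=rp_i\pi_i(1-p_i)\leq\pi_i(1-p_i)$.

\medskip\noindent\textbf{Step 3.} \emph{Part (2).} The case $m=1$ holds because $p_i>0$ on $C$. Let $m=N+1\geq2$, and suppose that a set $A$ of $m$ contested laws has $p_i\leq N/(N+1)$. Then $p_i\in(0,\pb)$ on $A$. The government can shift capital in either direction between any two of these laws. So optimality gives a number $\lambda$ with $g_i'(p_i)=\lambda k'(p_i)$ for all $i\in A$.

Let $E_i=\pi_ip_ik'(p_i)>0$, and let $j$ minimise $E_i$ over $A$. For the other $N$ laws, set
\begin{align*}
e_i=\frac{E_j}{NE_i}\leq\frac1N,\qquad y_i=p_i(1+e_i)\leq1 .
\end{align*}
With sums running over $A\setminus\{j\}$, we have $\sum E_ie_i=E_j$. Convexity gives
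\begin{align*}
\sum\pi_i\big[g_i(y_i)-g_i(p_i)\big]\geq\lambda\sum E_ie_i=\lambda E_j=\pi_jp_jg_j'(p_j)\geq\pi_jg_j(p_j).
\end{align*}
By (c), $s(p_j)/k'(p_j)$ is either at least $1+1/N$ or greater than $3/2$. In both cases it exceeds $1+1/(2N)$. So (b) gives
\begin{align*}
\sum\pi_i\big[k(y_i)-k(p_i)\big]\leq\sum E_ie_i\Big(1+\frac{e_i}2\Big)\leq E_j\Big(1+\frac1{2N}\Big)<\pi_jp_js(p_j).
\end{align*}
By Lemma \ref{lem:swap} the outcome is not settled, a contradiction. \qed

\subsection*{Corollary \ref{cor:count}}
\textbf{(1)} The $m$-th largest value of $1-p_i$ on $C$ is below $1/m$. Sum over $m$. For equal importances, divide Proposition \ref{prop:main}(1) by $\pmax$.

\textbf{(2)} All laws in $S$ are won with the same probability $p>0$, so $d=|S|(1-p)$. We may assume $d>0$. Proposition \ref{prop:main}(2) with $m=|S|$ gives $d<1$. All laws have the same $g_i(p)/p$, so \eqref{eq:room} holds with $j$ a least important law in $S$. Raising every other law in $S$ to certainty costs at most $2\sum_{i\neq j}\pi_i(1-p)<2\pi_jp$. It is therefore feasible after a deal with $j$ at any price close to $\pi_jb(p)$. As the outcome is settled,
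\begin{align*}
\pi_j(2p-p^2)+a\Big[\sum_{i\in S\setminus\{j\}}\pi_i(1-p)-\pi_jp\Big]\leq0 .
\end{align*}
The bracket is at least $\pi_j(d-1)$. So $a(1-d)\geq1-(1-p)^2\geq1-d^2$, which gives $d\leq a-1=\alpha-2$.

\textbf{(3)} A contested law with $p_i<1$ has $1-p_i>1-1/r$. If there are $m\geq1$ such laws, Proposition \ref{prop:main}(2) gives $1-1/r<1/m$. \qed

\subsection*{Proposition \ref{prop:sharp}}
In each case we show that, when there are no deals, $b_j^{min}>b_j^{max}$ for every $j$. Then $\B=\emptyset$ is a bargaining equilibrium for every $f$.

\textbf{(1)} Let $\pi_i=1$ and $K^G=m(1-q)^2$, so $p_i=1-q$ and $W=K^G+am(1-q)$. After a deal at a price of at most $1$, $W\leq K^G+1+a(m-1)$. This is strictly smaller once $a(1-mq)>1$.

\textbf{(2)} Take one law, with $\pi_1=1$ and $K^G=(1-q)^2$. Then $b^{min}=a(1-q)>1-q^2=b^{max}$, since $a>1+q$.

\textbf{(3)} Take levels $\ell=1,\dots,H$. Level $\ell$ has $32^\ell$ laws, each with
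\begin{align*}
\pi_i=2^{-\ell},\qquad x_i=1-\tfrac14\,32^{-\ell},\qquad \alpha_i=1+\Lambda x_i,
\end{align*}
where $\Lambda$ is large. Let $K^G=\sum_i\pi_ix_i^2$. With no deals, \eqref{eq:bench} gives $p_i=x_i$. So $d=H/4$, while $n\leq2\cdot32^H$. This is the claimed bound on $d$.

Suppose group $j$, at level $\ell$, pays $b_j^{max}$. Write a feasible allocation on the other laws as $x_i+\delta_i$. The budget constraint is
\begin{align*}
\sum_{i\neq j}\pi_i(2x_i\delta_i+\delta_i^2)\leq2\pi_jx_j .
\end{align*}
We claim that $\sum_{i\neq j}\pi_ix_i\delta_i<\pi_jx_j^2$. If not, the budget constraint gives $\sum_{i\neq j}\pi_i\delta_i^2\leq2\pi_j(1-x_j)=\frac12\,64^{-\ell}$. The levels below $\ell$ have total importance at most $2\cdot16^{\ell-1}$. By Cauchy--Schwarz, they contribute at most $(16^{\ell-1}64^{-\ell})^{1/2}=\pi_j/4$ to $\sum_{i\neq j}\pi_ix_i\delta_i$. As $\delta_i\leq1-x_i$, the remaining levels contribute at most $\frac14\sum_{t\geq\ell}2^{-t}\leq\pi_j/2$. But $3/4<x_j^2$, a contradiction.

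By compactness, and since there are finitely many $j$, the claim holds with a gap $\eta>0$ that does not depend on $\Lambda$. The deal then changes the government's payoff by at most $\pi_j-\Lambda\eta$, which is negative for large $\Lambda$. \qed

\subsection*{Proposition \ref{prop:bargain}}
\textbf{(1)} If $j\in S$ pays $b_j^{max}$ and other spending is unchanged, the government gains
\begin{align}\label{eq:simple}
\pi_jp_j(2-p_j-a).
\end{align}
This is non-negative when $\alpha\leq2$, so $S$ must be empty. If $\alpha>2$ and $K^G\geq\Pi$, the budget never binds. Then \eqref{eq:common} gives $b_j^{min}=a\pi_j>b_j^{max}$ for every $j$.

\textbf{(2)} Let $P=\pi(S)$. If $K^T<P$, the common winning probability $p$ satisfies $P-K^T=P(1-p^2)\leq2P(1-p)<2\pmax$, by Proposition \ref{prop:main}. If $\B=\emptyset$, then $K^T<P$ and we are done.

Otherwise take any $j\in\B$, and note that $B_j\leq b_j^{max}\leq\pi_j$. We must have $K^T-B_j<P+\pi_j$, or else $b_j^{min}=a\pi_j>\pi_j$. Hence $K^T-P<2\pmax$. Define $y\in(0,1)$ by $y^2=(K^T-B_j)/(P+\pi_j)$. The government accepts the deal, so \eqref{eq:common} gives
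\begin{align*}
B_j+a\sqrt{PK^T}\geq a(P+\pi_j)y .
\end{align*}
By the inequality of arithmetic and geometric means,
\begin{align*}
\sqrt{PK^T}\leq\frac12\Big(Py+\frac{K^T}y\Big)=Py+\frac{\pi_jy}2+\frac{B_j}{2y}.
\end{align*}
Together these give $B_j\geq a\pi_jy^2/(a+2y)\geq\beta\pi_jy^2$. The numerator of $y^2$ is at least $K^G$, and the denominator exceeds the numerator by less than $4\pmax$. So $y^2\geq K^G/(K^G+4\pmax)$.

\textbf{(3)} Let $\pi_i=1$, $D=\lfloor n(1-\rho)/(1+\theta)\rfloor$ and $P=n-D$. Take a compact interval $J\subset(\beta,1)$ with $\theta$ in its interior and $(1-\rho)(1+u)<1+\theta$ for all $u\in J$. For $u\in J$, suppose that $D$ groups each pay $u$ and that $K^G=P-Du>0$. Then $K^T=P$, so each group in $S$ has $b^{min}=a>1=b^{max}$.

Now take a group in $\B$. Without its deal, the government has $P+1$ laws and capital $P-u$. So $b^{max}=b\big(\sqrt{(P-u)/(P+1)}\big)\to1$ as $n\to\infty$. The government's gain from this deal at a price $z\in[0,u]$ is
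\begin{align*}
z+a\Big[\sqrt{P(P-u+z)}-\sqrt{(P+1)(P-u)}\Big]\ \longrightarrow\ z+\frac a2(z-1).
\end{align*}
Both limits are uniform in $u$ and $z$. The gain is strictly increasing in $z$, and its limit vanishes at $z=\beta$. So $b^{min}\to\beta$ uniformly on $J$.

For large $n$, the map $u\mapsto f(b^{min},b^{max})$ is thus defined and continuous on $J$, and it converges uniformly to $\theta$. It therefore has a fixed point $u_n\to\theta$. This is a bargaining equilibrium of the game with $K^G=P-Du_n$, and $K^G/n\to\rho$. \qed

\subsection*{Remark \ref{rem:none}}
Here $a=3/2$, so \eqref{eq:simple} is positive when $0<p_j<1/2$. With no deals, $p_j=1/20$, so a deal would be done. With one deal, the contribution is at most $b(1/20)<1/10$. The other law then has $p_j=\sqrt{K^T}<1/2$, so a second deal would be done. With two deals, $B_1,B_2\in(0,1]$, and the government's acceptance requires
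\begin{align*}
B_1\geq\tfrac32\min\big\{1,\sqrt{K^G+B_2}\big\}\geq\tfrac32B_2 .
\end{align*}
Likewise $B_2\geq\frac32B_1$. These cannot both hold. \qed

\subsection*{Proposition \ref{prop:offers}}
\textbf{Step 1.} \emph{An offer equilibrium exists, and each one is settled.} Call a set of deals \emph{acceptable} if $0\leq B_j\leq b_j^{max}$ for all $j\in\B$. By \eqref{eq:bench}, each winning probability is continuous and non-decreasing in capital, and does not fall when another law is removed. So $b_j^{max}$ is continuous and non-decreasing in the other contributions, and does not fall when another deal is added.

For each $\B$, the acceptable contributions form a non-empty compact set, on which $W$ is continuous. So a maximiser exists. Raising $B_j$ to $b_j^{max}>0$ preserves acceptability and raises $W$, so all contributions at a maximiser are positive. Adding a deal from which both sides strictly gain would also preserve acceptability and raise $W$. So every maximiser is settled.

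\medskip\noindent\textbf{Step 2.} \emph{An upper bound on the government's payoff.} Let $Q=(K^G+\Pi)/2$, $\lambda=\ab/2\geq1$ and
\begin{align*}
U=\ab Q+\sum_{i\in I}\pi_i(\alpha_i-\ab)^+ .
\end{align*}
In an offer equilibrium, let $X\geq0$ and $Y\geq0$ be the two sums on the left of \eqref{eq:offers}, and let $R\geq0$ be unspent capital. Using $p^2=2p-1+(1-p)^2$,
\begin{align*}
R=2Q-X-2\sum_{i\in S}\pi_ip_i-\sum_{i\in S}\pi_i(1-p_i)^2 .
\end{align*}
Also $W\leq R+\sum_i\alpha_i\pi_ip_i$. Writing $R=\lambda R-(\lambda-1)R$, we obtain
\begin{align}\label{eq:upper}
W\leq\ab Q-\lambda X-(\lambda-1)R+\sum_{i\in I}\pi_i(\alpha_i-\ab)p_i=U-\lambda X-(\lambda-1)R-Y .
\end{align}

\noindent\textbf{Step 3.} \emph{A lower bound.} List the laws with $\alpha_i>2$ in decreasing order of harmfulness. Fill a capacity of $Q$ units of importance from this list, splitting the last law if necessary, and stopping early if the list runs out. Let $z_i\in[0,1]$ be the fraction of law $i$ used. By the definition of $\ab$, we have $z_i=1$ if $\alpha_i>\ab$ and $z_i=0$ if $\alpha_i<\ab$, and the capacity is filled if $\ab>2$. Hence
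\begin{align*}
U=2Q+\sum_i(\alpha_i-2)\pi_iz_i .
\end{align*}

Let $S'$ be the longest initial segment of the list with $\pi(S')\leq Q-\pmax$. It may be empty. Ask each $j\notin S'$ for $B_j=\pi_j$. If $j$ alone refuses, the government has capital $2Q-\pi(S')-\pi_j\geq\pi(S')+\pi_j$, and wins every contest for certain. So these deals are acceptable. They give the government $2Q+\sum_{i\in S'}(\alpha_i-2)\pi_i$. Either $S'$ is the whole list, or $\pi(S')>Q-2\pmax$. In both cases this payoff is at least $U-2\pmax\max_i(\alpha_i-2)^+$. The equilibrium payoff is no smaller, so \eqref{eq:upper} gives
\begin{align}\label{eq:gap}
\lambda X+(\lambda-1)R+Y\leq2\pmax\max_i(\alpha_i-2)^+ .
\end{align}
This implies \eqref{eq:offers}.

\medskip\noindent\textbf{Step 4.} \emph{Common harmfulness.} If $\alpha>2$ and $K^G<\Pi$, then $\ab=\alpha$ and $\lambda-1=(\alpha-2)/2$. So \eqref{eq:gap} gives $X+R\leq4\pmax$. Finally,
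\begin{align*}
2\pi(\B)-(\Pi-K^G)=X+R-\sum_{i\in S}\pi_i(1-p_i^2),
\end{align*}
and the last sum lies in $[0,2\pmax)$ by Proposition \ref{prop:main}. \qed

\subsection*{Proposition \ref{prop:tech}}
Suppose first that the condition holds. We show that each $p_0\in[0,1)$ has a neighbourhood $J$ in $[0,1]$ with the following property. In every settled outcome of every game, the set $A=\{i\in C:p_i\in J\}$ has $\pi(A)\leq M\pmax$, where $M$ depends only on $J$ and the technology. Finitely many such neighbourhoods cover $[0,1-\varepsilon]$, and laws with $p_i>1-\varepsilon$ contribute at most $\varepsilon\Pi$ to expected losses. So this suffices.

\medskip\noindent\textbf{Step 1.} \emph{Either $p_0=0$, or no chord of $k$ passes strictly below $(p_0,k(p_0))$.} In the second case, with $p_0>0$, the function $k$ has a supporting line at $p_0$, with slope $v\geq k(p_0)/p_0>0$. So $p_0$ maximises $vp-k(p)$. This forces $p_0<\pb$, as otherwise $p=1$ would be strictly better. Hence $v=k'(p_0)$, and \eqref{eq:star} reads $k'(p_0)<s(p_0)$. If $p_0=0$, then $b(p)\geq p$ gives $\liminf_{p\downarrow0}s(p)\geq k'(0)+1$.

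In either case, continuity provides an interval $J$, open in $[0,1]$ and containing $p_0$, and numbers $\sigma$ and $\eta>0$ with two properties. First, $s\geq\sigma$ on $J\setminus\{0\}$. Second, $J+[0,\eta]\subset[0,\pb)$ and $k'<\sigma$ on this set. Lemma \ref{lem:room}, with $\overline y_i=p_i+\eta$, gives $\pi(A)\leq(1+1/\eta)\pmax$.

\medskip\noindent\textbf{Step 2.} \emph{Some chord passes strictly below $(p_0,k(p_0))$.} Let its endpoints be $u<p_0<w$, so $k(w)<\infty$. After shifting a little weight toward $w$, we find $\omega\in(0,1)$, $\eta>0$ and a neighbourhood $J\subset(u,w)$ of $p_0$ such that, for all $p\in J$,
\begin{align*}
\omega u+(1-\omega)w\geq p+\eta,\qquad \omega k(u)+(1-\omega)k(w)\leq k(p)-\eta .
\end{align*}
For $i\in A$, let $c_i$ be a subgradient of $g_i$ at $p_i$. The government could spend nothing on law $i$, so $g_i(p_i)\geq k(p_i)>0$. Hence $c_i\geq g_i(p_i)/p_i>0$.

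Order $A$ by increasing $c_i$, and take an initial segment whose importance is within $\pmax$ of $\omega\pi(A)$. Set $y_i=u$ on this segment and $y_i=w$ on the rest of $A$. Then
\begin{align*}
\sum_{i\in A}\pi_i(y_i-p_i)\geq\eta\pi(A)-\pmax,\qquad
\sum_{i\in A}\pi_i\big[k(y_i)-k(p_i)\big]\leq k(w)\pmax-\eta\pi(A).
\end{align*}
Choose $c^*>0$ with $c_i\leq c^*$ on the segment and $c_i\geq c^*$ on the rest. Gross gains change by at least
\begin{align*}
\sum_{i\in A}\pi_ic_i(y_i-p_i)\geq c^*\sum_{i\in A}\pi_i(y_i-p_i).
\end{align*}
If $\eta\pi(A)>\pmax\max\{1,k(w)\}$, the government gains more while spending less. This contradicts optimality in \eqref{eq:W}, and completes the proof of sufficiency.

\medskip\noindent\textbf{Step 3.} \emph{Necessity.} Consider $n$ identical laws with $\pi_i=1$ and a common gross gain $g$. Suppose that, for some $\lambda\geq1$ and $p\in(0,1)$,
\begin{align}\label{eq:counter}
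p\text{ maximises }g-\lambda k,\qquad\text{and}\qquad V:=g(p)-\lambda k(p)\geq\lambda b(p).
\end{align}
Let $K^G=nk(p)$. Unspent capital is non-negative, so $W(S,K)\leq\lambda K+|S|V$ for all $S$ and $K$. With no deals, setting every $p_i=p$ attains this bound and so is optimal. For any $B\leq b(p)$,
\begin{align*}
W(I\setminus\{j\},K^G+B)\leq\lambda K^G+\lambda b(p)+(n-1)V\leq W(I,K^G).
\end{align*}
So the outcome is settled, and each law is lost with probability $q=1-p$, for every $n$.

If \eqref{eq:star} fails at $(v,p)$, take any $\lambda\geq1$, $\gamma_i=0$ and $\alpha_i=\lambda v$. Then \eqref{eq:counter} holds. \qed

\subsection*{Corollary \ref{cor:boundary}}
For $r\geq1$, apply Proposition \ref{prop:main}. For $r<1$, take $\gamma_i=1$, $\lambda=1$ and $\alpha$ so large that $g(1/2)-k(1/2)>1$. As $k(1)=\infty$, the function $g-k$ has a maximiser in $(0,1)$. Its value exceeds $1$, so \eqref{eq:counter} holds.

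For the biased lottery, the proof of Lemma \ref{lem:second} applies with $r=1$ and $K_i/c$ in place of $K_i$. So $k(p)=cp^2$ and $b(p)=2p-p^2$. Each $p\in(0,1)$ maximises $vp-k(p)$ for exactly one $v$, namely $v=2cp$. Condition \eqref{eq:star} becomes $(c+1)p<2$ for all $p\in(0,1)$, which is $c\leq1$.

If $c>1$ and $\gamma_i=1$, take $p\in(2/(c+1),1)$ and $\alpha=1+2(\lambda c-1)p$. Then $p$ maximises $g-\lambda k$, with value $(\lambda c-1)p^2$. For large $\lambda$ this exceeds $\lambda(2p-p^2)$, so \eqref{eq:counter} holds again. \qed

\end{document}
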